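\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ii}{\mathbf{i}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title[The Ricci flow on the Aloff--Wallach spaces]
{The evolution of invariant Riemannian metrics on the Aloff--Wallach spaces under the Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the final sign of the sectional curvature along every invariant solution of the
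normalized Ricci flow on the Aloff--Wallach spaces $W_{p,q}$, $0<p\le q$.
If $p/q<\xi_0=0.5721\ldots$, then every invariant metric evolves into metrics with mixed sectional curvature.
If $\xi_0<p/q<1$, then the only exceptions form the stable manifold of one Einstein metric.
On $W_{1,1}$ the outcome is decided by an asymptotic invariant of the solution, and both outcomes occur on open sets.
As a consequence, we find all simply connected homogeneous spaces on which generic positively curved metrics
lose positive curvature, as Abiev and Nikonorov proved they do on the Wallach spaces.
We also show that all invariant metrics on $W_{p,q}$ acquire positive Ricci curvature.

\vspace{2mm}\noindent Key words and phrases: Aloff--Wallach space, Wallach space, Ricci flow, sectional curvature,
Ricci curvature, Einstein metric, singular point, resonance.

\vspace{2mm}\noindent {\it 2020 Mathematics Subject Classification:} 53C30 (primary), 53E20, 53C20, 37C10 (secondary).
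\end{abstract}

\maketitle

\section*{Introduction and the main results}

The simply connected homogeneous spaces that carry invariant metrics of positive sectional curvature are classified,
see \cite{WZ} for the history and a complete proof. Besides the rank one symmetric spaces, they are the Berger spaces
$B^7$ and $B^{13}$, the Wallach spaces $W_6$, $W_{12}$, $W_{24}$, and the infinite series of
{\it Aloff--Wallach spaces} \cite{AW}
$$
W_{p,q}:=SU(3)/H,\qquad H:=\{\diag(z^{-p-q},z^p,z^q)\mid |z|=1\},
$$
where $0<p\le q$ are coprime integers. We study the behavior of their curvature under the normalized Ricci flow
\begin{equation}\label{nrf}
\frac{\partial g}{\partial t}=-2\Ric_g+\frac{2S_g}{\dim M}\,g ,
\end{equation}
where $S_g$ is the scalar curvature. We say that the flow {\it evolves} a metric into metrics with some property
if $g(t)$ has this property for all $t$ close enough to the right end of the maximal interval of existence.
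The sectional curvature is {\it mixed} if it takes both signs.

C.~B\"ohm and B.~Wilking \cite{BW} and M.-W.~Cheung and N.\,R.~Wallach \cite{CW} found positively curved metrics on the
Wallach spaces that lose this property under the flow. N.\,A.~Abiev and Yu.\,G.~Nikonorov then showed that this is the rule:
on $W_6$, $W_{12}$, and $W_{24}$, {\it all} positively curved invariant metrics, apart from three families of submersion metrics,
evolve into metrics with mixed sectional curvature \cite[Theorem~1]{AN}.
Extensions of \cite{AN} to generalized Wallach spaces can be found in \cite{Ab1,Ab2}.

For the other spaces on the list, the question of existence of such metrics is settled.
D.~Gonz\'alez-\'Alvaro and M.~Zarei \cite{GZ} proved that on each $W_{p,q}$ {\it some} positively curved metric acquires
planes of non-positive curvature. Their proof is theoretical for $p/q$ close to $1$ and computer-assisted in general.
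On $W_{1,1}$ and $B^{13}$ they obtained planes of negative curvature.
Recently J.~DeVito, D.~Gonz\'alez-\'Alvaro, and M.~Zarei \cite{DGZ} proved that positive curvature of homogeneous metrics is preserved on
all rank one symmetric spaces. These papers analyze the flow at the boundary of the set of positively curved metrics,
and they do not describe the fate of an arbitrary metric on $W_{p,q}$. We do this here.

Each $W_{p,q}$ has two invariant Einstein metrics $g_+$ and $g_-$ up to scaling (Lemmas~\ref{einstein} and~\ref{einstein11}).
Let $\Sigma_\pm$ be the set of invariant metrics whose solution of \eqref{nrf} converges to a multiple of $g_\pm$. Put
$$
\xi_0:=\frac{\sqrt{28\sqrt2-35}-1}{2}=0.5721\ldots
$$
This number is irrational, so the following result covers all $p<q$.

\begin{theorem}\label{main}
Let $p<q$. Then $\Sigma_+$ and $\Sigma_-$ are smooth hypersurfaces in the four-dimensional space of invariant metrics on $W_{p,q}$,
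and their union is closed.
\begin{enumerate}
\item If $p/q<\xi_0$, then the normalized Ricci flow evolves every invariant metric into metrics with mixed sectional curvature.
\item If $p/q>\xi_0$, then it evolves the metrics in $\Sigma_+$ into metrics with positive sectional curvature,
and all other invariant metrics into metrics with mixed sectional curvature.
\end{enumerate}
\end{theorem}

Thus on infinitely many positively curved spaces, for instance on $W_{1,2}$, the conclusion of \cite[Theorem~1]{AN}
holds with no exceptional metrics at all.

The space $W_{1,1}$ behaves differently. Its invariant metrics depend on ten parameters, and it fibres over $\mathbb{CP}^2$ with fibre $SO(3)$.
Consider the eigenvalues of an invariant metric with respect to a fixed bi-invariant one. Let $a$ be the arithmetic mean of the three vertical eigenvalues,
and let $x_2\le x_3$ be the two horizontal eigenvalues, each of which is double.

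\begin{theorem}\label{main11}
Along every invariant solution of \eqref{nrf} on $W_{1,1}$, the function
$$
\delta:=2(x_3^2-x_2^2)/a^2
$$
has a finite limit $\delta_\infty$. If $\delta_\infty<1$ and the initial metric is not in $\Sigma_-$, then it
evolves into metrics with positive sectional curvature. In all other cases it evolves into metrics with mixed sectional curvature.
\end{theorem}

We can now say exactly how far the theorem of Abiev and Nikonorov extends. For a homogeneous space from the above list, let $\mathcal P$ be the set of
invariant metrics with positive sectional curvature. Let $\mathcal P_\infty\subset\mathcal P$ consist of the metrics whose solution of \eqref{nrf}
never leaves $\mathcal P$. For $W_{p,q}$, invariance always refers to $SU(3)$.

\begin{theorem}\label{class}
The simply connected homogeneous spaces of positive sectional curvature fall into four classes.
\begin{enumerate}
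\item On the rank one symmetric spaces and on $B^7$, we have $\mathcal P_\infty=\mathcal P$.
\item On $W_{1,1}$ and $B^{13}$, both $\mathcal P_\infty$ and $\mathcal P\setminus\mathcal P_\infty$ have interior points.
\item On $W_6$, $W_{12}$, $W_{24}$, and on $W_{p,q}$ with $\xi_0<p/q<1$, the set $\mathcal P_\infty$ is non-empty, nowhere dense, and of measure zero.
\item On $W_{p,q}$ with $p/q<\xi_0$, the set $\mathcal P_\infty$ is empty.
\end{enumerate}
\end{theorem}

Here the first class is due to \cite{DGZ} and the case of the Wallach spaces to \cite{AN}. The case of $B^{13}$ follows easily from \cite{Pu,GZ}.
The new part concerns the Aloff--Wallach spaces.

On $W_{12}$ and $W_{24}$, generic metrics lose even positive Ricci curvature \cite[Theorem~2]{AN}. The opposite happens on the Aloff--Wallach spaces.
A result of the same kind for other homogeneous spaces is proved in \cite{CMMV}.

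\begin{theorem}\label{ricci}
On every $W_{p,q}$, the normalized Ricci flow evolves all invariant metrics into metrics with positive Ricci curvature.
\end{theorem}

As in \cite{AN}, we compare the asymptotics of solutions with the shape of $\mathcal P$ at infinity.
A solution that does not converge to an Einstein metric shrinks the three-dimensional fibres of a fibration over $\mathbb{CP}^2$.
If $\ve$ is the relative size of the fibres, then non-negative curvature forces the two horizontal eigenvalues to agree up to $O(\ve^2)$.
The linearized flow gives exactly the rate $\ve^2$, so a comparison of exponents, which suffices for the Wallach spaces, decides nothing.
However, for $p<q$ a resonant term makes the difference of order $\ve^2\log(1/\ve)$ along {\it every} such solution.

In Section~\ref{sec1} we write down the system of ODE's and study its singular points and the asymptotics of its solutions.
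Theorem~\ref{main} is proved in Section~\ref{sec2}, and Theorem~\ref{main11} in Section~\ref{sec3}.
The last section contains the proofs of Theorems~\ref{class} and~\ref{ricci}.

\section{Reduction of the Ricci flow to a system of ODE's}\label{sec1}

Let $Q(X,Y)=-\frac12\tr XY$ on $\mathfrak{su}(3)$, and let $\mathbb T$ be the diagonal torus, with Lie algebra $\fh\oplus\fp_0$, $\fp_0\perp\fh$.
Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, and $\ii=\sqrt{-1}$.
In terms of the matrix units $e_{jk}$, let $\fp_i$ be spanned by
$$
E_i=e_{kj}-e_{jk},\qquad F_i=-\ii(e_{jk}+e_{kj}).
$$
If we identify $\fp_i$ with $\mathbb C$ by $E_i=1$, $F_i=\ii$, then the bracket $\fp_j\times\fp_k\to\fp_i$ is $(z,w)\mapsto\overline{zw}$.
The vectors $Z_i=\frac12[E_i,F_i]$ have unit length and sum zero. We choose a unit vector $Z\in\fp_0$ so that the vector of the numbers
$c_i:=Q(Z_i,Z)$ is a positive multiple of $(-p-q,p,q)$. Then $[Z,E_i]=2c_iF_i$ and $\sum c_i^2=3/2$.

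The tangent space of $W_{p,q}$ is $\fp=\fp_0\oplus\fp_1\oplus\fp_2\oplus\fp_3$. We call the metrics
$$
g=x_0Q|_{\fp_0}+x_1Q|_{\fp_1}+x_2Q|_{\fp_2}+x_3Q|_{\fp_3}
$$
{\it diagonal}. They are the $\Ad(\mathbb T)$-invariant ones, so the flow preserves them. For $p<q$ the four $H$-modules are inequivalent,
and every invariant metric is diagonal. Put $P=x_1x_2x_3$ and $h_i=c_i\sqrt{x_0}/x_i$.
The principal Ricci curvatures (see e.~g. \cite[Section~2.2]{GZ}) and the scalar curvature are
\begin{gather}
r_0=2\sum h_i^2,\qquad r_i=\frac6{x_i}+\frac{x_i^2-x_j^2-x_k^2}{P}-2h_i^2, \label{ric}\\
S=12\sum\frac1{x_i}-2\sum\frac{x_i^2}{P}-2\sum h_i^2. \label{scal}
\end{gather}
Here and below, sums over $i$ run over $1,2,3$.

Up to a constant factor, \eqref{nrf} is the gradient flow of $S$ on the invariant metrics of fixed volume.
It differs from the unnormalized flow $\partial g/\partial t=-2\Ric_g$ only by a scaling and a change of time.
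Our assertions are scale invariant, so we may use either flow. From now on $t$ is the time of the unnormalized one.

\subsection{Singular points}
The invariant Einstein metrics on $W_{p,q}$ are known \cite{Wa,KV,Ni}, and so is their instability \cite{WW}.
We need a convenient parametrization and the exact type of these singular points, so we give a proof.

\begin{lemma}\label{einstein}
Up to scaling, $W_{p,q}$ has exactly two diagonal Einstein metrics $g_+$ and $g_-$.
If $x_1+x_2+x_3=8$ and $u_i:=x_i-3$, then they are characterized by the equations
\begin{equation}\label{circle}
\sum u_i=-1,\qquad \sum u_i^2=3,\qquad Ph_i^2=4u_i^2
\end{equation}
and the condition that $(x_1u_1,x_2u_2,x_3u_3)$ is a positive, respectively negative, multiple of $(c_1,c_2,c_3)$.
On the three-dimensional manifold of diagonal metrics of fixed volume, both are hyperbolic saddles of \eqref{nrf} with two-dimensional stable manifolds.
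\end{lemma}

\begin{proof}
Put $R_i=r_i+2h_i^2$. By \eqref{ric}, a metric is Einstein if and only if $2h_i^2=R_i-\frac14(R_1+R_2+R_3)$ for all $i$.
Let $\sum x_i=8$ and $N=\frac12(\sum u_i^2-3)$. Then $PR_i=24-8N+8u_i^2$, and the Einstein equations become
$$
Ph_i^2=4u_i^2-3N.
$$
Since $\sum x_ih_i=0$, the numbers $A_i=x_i^2(u_i^2-\frac34N)=\frac P4x_i^2h_i^2$ annihilate the left hand side of the identity
\begin{equation}\label{heron}
\sum A_i^2-2\sum A_jA_k=N\bigl((P-\vartheta)^2+3\vartheta^2-64\vartheta\bigr),\qquad \vartheta:=\prod(4-x_i).
\end{equation}
To verify \eqref{heron}, put $\omega=u_1u_2u_3$. Then $u_i^3=-u_i^2+(1+N)u_i+\omega$, $P=15-3N+\omega$, and $\vartheta=1-N-\omega$.
Both sides expand to $N(7N^2-2N\omega+7\omega^2+2N+114\omega+135)$.

The second factor in \eqref{heron} is positive. This is clear if $\vartheta\le0$.
If $\vartheta>0$, then the numbers $y_i=4-x_i$ are positive, $\sum y_i=4$, and $x_i=y_j+y_k$.
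Hence $P\ge8\vartheta$ and $P+\vartheta=4\sum y_jy_k$. Since $(\sum y_jy_k)^2\ge3\vartheta\sum y_i=12\vartheta$, we obtain
$$
(P-\vartheta)^2\ge\tfrac{49}{81}(P+\vartheta)^2\ge\tfrac{49}{81}\cdot192\,\vartheta>64\vartheta .
$$
Therefore $N=0$, which gives \eqref{circle}. The vectors $(x_iu_i)$ and $(c_i)$ both have sum zero, and the squares of their entries are proportional.
So they are proportional. Conversely, if the first two equations in \eqref{circle} hold and these vectors are proportional,
then the third equation determines $x_0$, and the metric is Einstein.

The first two equations define the circle $u_i=-\frac13+\frac43\cos(\varphi+2\pi i/3)$. On this circle $x_i>0$ and
$$
x_iu_i=\tfrac49\operatorname{Re}\bigl((7e^{\ii\varphi}+2e^{-2\ii\varphi})\,e^{2\pi \ii\, i/3}\bigr).
$$
The curve $7e^{\ii\varphi}+2e^{-2\ii\varphi}$ winds once around the origin. The derivative of its argument has the sign of $41-14\cos3\varphi$, so it is positive.
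Hence the vector $(x_iu_i)$ meets each ray in the plane of vectors with sum zero exactly once. This proves the first assertion.

On the circle we have $u_ju_k=u_i^2+u_i-1$ and $x_jx_k=u_i^2-2u_i+5$. The $u_i$ are the roots of $u^3+u^2-u=\omega$, so after renumbering
\begin{equation}\label{order}
-\tfrac53\le u_1\le-1\le u_2\le\tfrac13\le u_3\le1 .
\end{equation}
Consider the volume preserving variation that multiplies $x_i$ by $e^{\lambda v_i}$ and $x_0$ by $e^{-2\lambda V}$, where $V=\sum v_i$.
By \eqref{scal}, at $\lambda=0$
\begin{align*}
-\frac P2\,\frac{d^2S}{d\lambda^2}&=-6\sum x_jx_kv_i^2+\sum x_i^2(2v_i-V)^2+16\sum u_i^2(V+v_i)^2\\
&=\sum(14u_i^2+36u_i+6)v_i^2+2V\sum(14u_i^2-12u_i+18)v_i .
\end{align*}
At $v=(2,-1,-1)$ this form equals $6(7u_1^2+18u_1+7)$, which is negative by \eqref{order}.
Let $(M_{jk})$ be its matrix on the plane $v_1=0$, and put $\varrho=u_2^2+u_3^2\le2$. Then
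$$
M_{22}=42u_2^2+12u_2+42\ge36(1+u_2^2),\qquad M_{33}\ge42(1+u_3^2).
$$
Also $0<M_{23}\le36+14\varrho$, because $u_2+u_3\ge0$. The determinant is therefore at least
$1512(1+\varrho)-(36+14\varrho)^2=216+504\varrho-196\varrho^2>0$.
So the Hessian of $S$ has one positive and two negative eigenvalues.
\end{proof}

\subsection{Asymptotic behavior of solutions}
Put $\fq_i=\fp_0\oplus\fp_i$ and $\fn_i=\fp_j\oplus\fp_k$. Let $K_i\cong U(2)$ be the subgroup with Lie algebra $\fk_i=\fh\oplus\fq_i$.
It defines a fibration $K_i/H\to W_{p,q}\to\mathbb{CP}^2$. To study the collapse of the fibres $K_1/H$, we use the variables
$$
\ve=\frac{x_1}{x_3},\qquad \rho=\frac{x_2}{x_3},\qquad y=\frac{c_1^2x_0}{x_1},\qquad ds=\frac{2\,dt}{x_1},
$$
and the constants $b_2=c_2^2/c_1^2$, $b_3=c_3^2/c_1^2$. For $K_2$ and $K_3$ we permute the indices. By \eqref{ric},
\begin{equation}\label{ric2}
\begin{aligned}
x_1r_0&=2y\Bigl(1+\frac{b_2\ve^2}{\rho^2}+b_3\ve^2\Bigr), & x_1r_2&=\frac{6\ve+\rho^2-1-\ve^2}{\rho}-\frac{2b_2y\ve^2}{\rho^2},\\
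x_1r_1&=4-2y+\frac{\ve^2-(\rho-1)^2}{\rho}, & x_1r_3&=6\ve+\frac{1-\rho^2-\ve^2}{\rho}-2b_3y\ve^2 .
\end{aligned}
\end{equation}
With a dot for $d/ds$, the Ricci flow becomes
\begin{equation}\label{sys}
\begin{aligned}
\dot\ve&=\ve\bigl(-4+2y+6\ve+2(1-\rho-\ve^2)/\rho-2b_3y\ve^2\bigr),\\
\dot\rho&=(\rho-1)(6\ve-2-2\rho)+2y\ve^2\bigl(b_2/\rho-b_3\rho\bigr),\\
\dot y&=y\bigl(4-4y+(\ve^2-(\rho-1)^2)/\rho-2y\ve^2(b_2/\rho^2+b_3)\bigr).
\end{aligned}
\end{equation}
This system is analytic at $\ve=0$. The point $(\ve,\rho,y)=(0,1,1)$ is a sink with eigenvalues $-2,-4,-4$.
A solution that comes close enough to it converges to it exponentially as $s\to\infty$, and $s\to\infty$ corresponds to the end of the maximal interval of existence.
We then say that the solution {\it collapses the fibres} $K_1/H$. This is an open condition on the initial metric.

\begin{lemma}\label{resonance}
If a solution of \eqref{sys} tends to $(0,1,1)$ and $\ve>0$, then $\ve e^{2s}$ has a positive limit, and
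$$
\frac{\rho-1}{\ve^2}=2(b_2-b_3)\,s+O(1)\qquad\text{as } s\to\infty .
$$
\end{lemma}

\begin{proof}
The function $\dot\ve/\ve+2$ decays exponentially, which gives the first claim. For $D=(\rho-1)/\ve^2$ we have
$$
\dot D=f D+2y(b_2/\rho-b_3\rho),\qquad f=6\ve-2-2\rho-2\dot\ve/\ve .
$$
The function $f$ vanishes at the sink, so it decays exponentially, and the last term tends to $2(b_2-b_3)$ exponentially.
It remains to multiply by $\exp\int_s^\infty f$ and integrate.
\end{proof}

To show that there is no other type of behavior, we use the following known facts.
A homogeneous Ricci flow on a compact space other than a torus has a finite extinction time $T$, and its singularity is of Type~I \cite{Bo}.
Hence, for some sequence $t_n\to T$, the metrics
$$
g_n:=g(t_n)/(T-t_n)
$$
converge in the pointed smooth sense to a non-flat gradient shrinking soliton \cite{EMT}.
This soliton is homogeneous, so it is covered by the product of a Euclidean space and a compact Einstein manifold, of some dimension $k_0\ge2$, with Einstein constant $1/2$ \cite{PW}.
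The next lemma applies to all invariant solutions on all $W_{p,q}$, including the non-diagonal ones on $W_{1,1}$.

\begin{lemma}\label{blowup}
\begin{enumerate}
\item $k_0$ eigenvalues of the Ricci operator of $g_n$ tend to $1/2$, and the others tend to $0$.
\item The eigenvalues of $g_n$ with respect to $Q$ have a positive lower bound.
\item If they are bounded above along a subsequence, then the normalized flow converges to an invariant Einstein metric.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion is immediate. Let $X$ be a $Q$-unit eigenvector of $g_n$ with eigenvalue $\lambda$.
We may take $X$ in one of the spaces $\fp_0,\dots,\fp_3$ if $p<q$, and in $\fq_1$ or $\fn_1$ if $p=q$.
We have $g_n([Y,X]_\fp,X)=\lambda Q([Y,X],X)=0$ for all $Y$, so the orbit of $\exp(\mathbb RX)$ through the origin is a geodesic.
It is closed, because either $\exp(2\pi X)=e$ or the orbit is the circle $\mathbb T/H$. Its length is at most $C\sqrt\lambda$, with $C$ independent of $n$.
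Smooth convergence bounds the injectivity radii of the $g_n$ from below, and this proves~(2).

In case (3), the trajectory of the normalized flow has an accumulation point. This flow is an analytic gradient flow,
so by the \L ojasiewicz inequality the trajectory converges to a critical point of $S$.
\end{proof}

\begin{proposition}\label{global}
If $p<q$, then every invariant solution on $W_{p,q}$ either converges to a multiple of $g_\pm$ after normalization, or collapses the fibres $K_i/H$ for some $i$.
\end{proposition}

\begin{proof}
Passing to a subsequence and renumbering, assume that $x_1\le x_2\le x_3$ for all $g_n$.
By Lemma~\ref{blowup}, $S(g_n)\to k_0/2>0$, and the first sum in \eqref{scal} is bounded.
It follows from \eqref{scal} that $x_1$, $h_1^2$, and $x_3/(x_1x_2)$ are bounded. Hence $x_0$ and $x_3/x_2$ are bounded too.
If $x_3$ is bounded, we apply Lemma~\ref{blowup}(3) and Lemma~\ref{einstein}.

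Otherwise we may assume that $\ve\to0$ and that $x_1,\rho,y$ have positive limits.
By \eqref{ric2}, the limits of $x_1r_2$ and $x_1r_3$ are $\pm(\rho^2-1)/\rho$. Both are non-negative, so $\rho\to1$ and $r_2,r_3\to0$.
The limit of $r_0$ is positive and $k_0\ge2$, so $r_0$ and $r_1$ both tend to $1/2$. Thus $2y=4-2y$ in the limit.
The solution therefore comes arbitrarily close to the sink $(0,1,1)$.
\end{proof}

\section{Evolution of the sectional curvature for $p<q$}\label{sec2}

For a diagonal metric put $\sigma_i=(x_j+x_k-x_i)/(2\sqrt P)$ and
\begin{align*}
\kappa_i&=\sigma_i\sigma_j+\sigma_i\sigma_k-\sigma_j\sigma_k, & d_i&=4/x_i-3h_i^2,\\
m_i&=\sigma_1\sigma_2+\sigma_1\sigma_3+\sigma_2\sigma_3+h_jh_k, & l_i&=-\sigma_i(h_j+h_k).
\end{align*}
Note that
\begin{equation}\label{kappa}
4P\kappa_i=(x_j-x_k)^2+2x_i(x_j+x_k)-3x_i^2 .
\end{equation}
The following lemma is T.~P\"uttmann's description of the curvature operator \cite{Pu}, written in our notation.
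It is combined with Thorpe's observation that adding a $4$-form to the curvature operator does not change the sectional curvatures.

\begin{lemma}\label{curv}
The plane spanned by $E_j$ and $E_k$ has sectional curvature $\kappa_i$.
For any real $\zeta,\theta_1,\theta_2,\theta_3$, the curvature operator plus a suitable $4$-form is the orthogonal sum of the following blocks:
\begin{itemize}
\item the symmetric $3\times3$ matrix $\mathcal A$ with $\mathcal A_{ii}=d_i$ and $\mathcal A_{jk}=\kappa_i-3m_i-\theta_i$;
\item two copies of each matrix
$\mathcal B_i=\begin{pmatrix}h_i^2&\sqrt2(l_i+\zeta)\\ \sqrt2(l_i+\zeta)&2\kappa_i-\theta_i\end{pmatrix}$;
\item two copies of each scalar $\theta_i$.
\end{itemize}
The entry $\mathcal A_{11}$ and the upper left entries of the two copies of $\mathcal B_1$ correspond to $\Lambda^2\fq_1$.
If all blocks are positive definite, then the sectional curvature is positive.
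\end{lemma}

\begin{proof}
Let $e_0,e_i,f_i$ be the $g$-unit multiples of $Z,E_i,F_i$, and use $e_i=1$, $f_i=\ii$ as complex coordinates.
For $X\in\fp_\alpha$ and $Y\in\fp_\beta$, the $\fp_\gamma$-component of the Levi-Civita operator $L(X)Y$ is
$\frac{x_\beta+x_\gamma-x_\alpha}{2x_\gamma}[X,Y]_{\fp_\gamma}$. Thus for $z\in\fp_i$
$$
L(z)w=\sigma_i\overline{zw}\in\fp_k\quad(w\in\fp_j),\qquad L(z)w=-\sigma_i\overline{zw}\in\fp_j\quad(w\in\fp_k).
$$
Moreover, $L(e_i)f_i=-L(f_i)e_i=h_ie_0$ and $L(e_0)z=(2c_i/\sqrt{x_0}-h_i)\,\ii z$.
We insert this into $R(X,Y)=[L(X),L(Y)]-L([X,Y]_\fp)-\ad[X,Y]_\fh$ and use $\sum x_ih_i=0$.
For $R(X,Y,X',Y')=g(R(X,Y)Y',X')$ we get
\begin{align*}
R(e_i,f_i,e_i,f_i)&=d_i, & R(e_j,f_j,e_k,f_k)&=-2m_i, & R(e_0,e_i,e_0,e_i)&=h_i^2,\\
R(e_j,e_k,e_j,e_k)&=\kappa_i, & R(e_j,e_k,f_j,f_k)&=-m_i, & R(e_j,e_k,f_i,e_0)&=l_i,
\end{align*}
and $R(e_j,e_k,e_i,e_0)=0$.

The curvature operator commutes with $\mathbb T$, so it preserves the weight spaces in $\Lambda^2\fp$.
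The zero weight space is spanned by the $e_i\wedge f_i$. The other weight spaces are generated, for each $i$, by the pair
$f_i\wedge e_0$, $(e_j\wedge e_k-f_j\wedge f_k)/\sqrt2$, and by the bivector $(e_j\wedge e_k+f_j\wedge f_k)/\sqrt2$.
The blocks in the statement are obtained by adding the $\mathbb T$-invariant form
$$
\sum(\kappa_i-m_i-\theta_i)\,e^j\wedge f^j\wedge e^k\wedge f^k+\zeta\operatorname{Im}(z^1\wedge z^2\wedge z^3)\wedge e^0,
$$
where $z^i=e^i+\ii f^i$ in terms of the dual basis.
\end{proof}

The next lemma includes the case $p=q$, where the result is contained in \cite{Pu}.
It could also be derived from the general positivity criterion of \cite{Pu}.

\begin{lemma}\label{einsteincurv}
The metric $g_-$ has mixed sectional curvature. The metric $g_+$ has mixed sectional curvature if $p/q<\xi_0$,
and positive sectional curvature if $p/q>\xi_0$.
\end{lemma}

\begin{proof}
Number the $u_i$ as in \eqref{order}. We have $\sqrt P\sigma_i=1-u_i$, hence $P\kappa_i=4-2(1+u_i)^2$.
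If $u_3>\sqrt2-1$, then $\kappa_3<0$, and the curvature is mixed because $r_0>0$.

Now let $u_3$ increase from $1/3$ to $\sqrt2-1$. Then
$$
u_2=\tfrac12\Bigl(-1-u_3+\sqrt{5-2u_3-3u_3^2}\Bigr)
$$
decreases from $1/3$ to $\frac12\bigl(\sqrt{4\sqrt2-2}-\sqrt2\bigr)=0.249\ldots$
So $x_2u_2$ and $x_3u_3$ are positive, and their ratio decreases from $1$ to $\xi_0$.
By Lemma~\ref{einstein}, the Einstein metrics with $u_3\le\sqrt2-1$ are therefore exactly the metrics $g_+$ with $p/q>\xi_0$.
They satisfy $u_3<\sqrt2-1$, and
\begin{equation}\label{bounds}
-\tfrac53\le u_1<-1.57,\qquad 0.24<u_2\le\tfrac13\le u_3<0.42 .
\end{equation}
It remains to show that these metrics are positively curved. We have $\sqrt Ph_i=2u_i$, so
$$
Pd_i=20-8u_i-8u_i^2,\qquad Pm_i=4u_i(1+u_i),\qquad Pl_i=2(1-u_i^2).
$$
Take $\zeta=-l_3$ and, at first, $\theta_i=0$. The off-diagonal entries $P\mathcal A_{jk}=2-16u_i-14u_i^2$ are negative by \eqref{bounds}.
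The sum of the $i$th row of $P\mathcal A$ is $2(3u_i^2+4u_i-1)$, which is positive by \eqref{bounds}.
So $\mathcal A$ is strictly diagonally dominant with positive diagonal, and hence positive definite. Next,
$$
P^2\det\mathcal B_i=8\bigl(u_i^2P\kappa_i-(u_i^2-u_3^2)^2\bigr).
$$
For $i=3$ this is positive because $\kappa_3>0$. For $i=1$ it is positive because $P\kappa_1\ge28/9>u_1^2>u_3^2$.
For $i=2$ we have $u_2^2P\kappa_2>0.24^2\cdot\frac49>(0.42^2-0.24^2)^2$.
Thus all $\mathcal B_i$ are positive definite. The same remains true for small $\theta_i>0$, and Lemma~\ref{curv} applies.
\end{proof}

\medskip
{\it Proof of Theorem~\ref{main}.}
By Lemma~\ref{einstein} and the stable manifold theorem, $\Sigma_+$ and $\Sigma_-$ are smooth hypersurfaces.
By Proposition~\ref{global}, the complement of their union consists of the metrics whose solutions collapse some fibres $K_i/H$. This set is open.
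Positive curvature and mixed curvature are both open conditions, so Lemma~\ref{einsteincurv} settles the metrics in $\Sigma_\pm$.

Consider a solution that collapses the fibres $K_i/H$, and renumber so that $i=1$. By \eqref{kappa},
$$
4\rho\,x_1\kappa_2=\ve^2-(\rho-1)(3\rho+1-2\ve),\qquad 4\rho\,x_1\kappa_3=\ve^2+(\rho-1)(\rho+3-2\ve).
$$
The numbers $p$, $q$, $p+q$ are distinct, so $b_2\ne b_3$. Lemma~\ref{resonance} now gives
\begin{equation}\label{negative}
x_1\min(\kappa_2,\kappa_3)\sim-2\,|b_2-b_3|\,s\,\ve^2\qquad\text{as } s\to\infty .
\end{equation}
Since $r_0>0$, the sectional curvature is mixed for all large $s$. \qed

\section{Evolution of the sectional curvature on $W_{1,1}$}\label{sec3}

Now $(c_1,c_2,c_3)=(-1,\frac12,\frac12)$, $\fq_1=\mathfrak{su}(2)$, and $\fn_1=\mathbb C^2$ is its standard representation.
An invariant metric is the orthogonal sum of an arbitrary inner product $A$ on $\fq_1$ and a Hermitian inner product $B$ on $\fn_1$.
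We regard them as operators by means of $Q$. The group $K_1/H=SO(3)$ acts on these pairs, taking metrics to isometric ones.

Let $x_2\le x_3$ be the eigenvalues of $B$. Let $U\in\fq_1$ be a $Q$-unit vector such that $\ad U$ commutes with $B$; it is arbitrary if $x_2=x_3$.
After a rotation we may assume that $U=Z$ and that $B=x_2$ on $\fp_2$. Put
$$
x_0=A(U,U),\quad \Delta=x_2x_3,\quad \tau=\frac{(x_3-x_2)^2}{4\Delta},\quad M=\tr A^{-1}-A^{-1}(U,U).
$$
For a $g$-orthonormal basis $X_\alpha$ we have $S=6\tr g^{-1}-\frac14\sum_{\alpha,\beta}|[X_\alpha,X_\beta]_\fp|^2$, see \cite[7.39]{Bes}.
In the second term, the brackets of $\fq_1$ with $\fn_1$ contribute $-2\tr A^{-1}-4\tau M$, and the brackets within $\fn_1$ contribute $-(\tr A+2\tau x_0)/\Delta$. Hence
\begin{equation}\label{scal11}
S=S_A+\frac{12}{x_2}+\frac{12}{x_3}-4\tau M-\frac{\tr A+2\tau x_0}{\Delta}.
\end{equation}
Here $S_A=4\tr A^{-1}-2\tr(A^2)/\det A$ is the scalar curvature of the left-invariant metric $A$ on $SO(3)$.
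If $A$ has eigenvalues $a_1,a_2,a_3$, then its Ricci tensor $\Ric_A$ has eigenvalues $2(a_i^2-(a_j-a_k)^2)/(a_ja_k)$ with respect to $Q$.

The gradient of $S$ is $-\Ric$, and a variation $dU$ of $U$ changes $B$ by a tensor of squared norm $4\tau|dU|^2$.
So, with a prime for $\frac12\,d/dt$, formula \eqref{scal11} gives
\begin{equation}\label{flow11}
\begin{aligned}
A'&=-\Ric_A+4\tau(I-UU^{\top})-(A^2+2\tau AUU^{\top}A)/\Delta,\\
U'&=(2A^{-1}U-AU/\Delta)^\perp\qquad(\text{if }\tau>0),
\end{aligned}
\end{equation}
where $\perp$ denotes the component orthogonal to $U$.
Suppose that $U$ is an eigenvector of $A$, and let $a_1\ge a_2$ be the two other eigenvalues.
By \eqref{flow11}, the corresponding principal Ricci curvatures satisfy
\begin{align}
r(x_0)-r(a_1)&=\frac{4(x_0-a_1)(x_0+a_1-a_2)}{\det A}+\frac{x_0-a_1+2\tau x_0}{\Delta}+\frac{4\tau}{a_1},\label{diff1}\\
r(a_1)-r(a_2)&=(a_1-a_2)\Bigl(\frac{4(a_1+a_2-x_0)}{\det A}+\frac{4\tau}{a_1a_2}+\frac1\Delta\Bigr).\label{diff2}
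\end{align}
This gives a short proof of a result from \cite{Ni}.

\begin{lemma}\label{einstein11}
Every invariant Einstein metric on $W_{1,1}$ is a multiple of one of the diagonal metrics $g_+$ and $g_-$, for which $(x_0,x_1,x_2,x_3)$ is proportional to
$(2,2,5,5)$ and $(2,2,1,1)$ respectively.
\end{lemma}

\begin{proof}
If $\tau>0$, then $U'=0$. The function $\lambda\mapsto2/\lambda-\lambda/\Delta$ is injective on $(0,\infty)$, so $U$ is an eigenvector of $A$.
If $\tau=0$, we choose $U$ to be one. Now \eqref{diff1} gives $x_0\le a_1$, and then \eqref{diff2} gives $a_1=a_2$.
So the metric is diagonal after a rotation. Lemma~\ref{einstein} yields the two listed metrics, and they are fixed by all rotations.
\end{proof}

\subsection{Two singular points at infinity}
We vary the Lie bracket, in the spirit of \cite{La}. Fix $K=K_i$, $\fq=\fq_i$, and $\fn=\fn_i$.
Let $[\cdot,\cdot]_\ve$ be the bracket obtained by multiplying the bracket on $\fn\times\fn$ by $\ve$.
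For $\ve>0$, multiplication of $\fn$ by $\sqrt\ve$ is an isomorphism from the new Lie algebra to $\mathfrak{su}(3)$.
So an invariant metric, up to scaling, can be described by its pullback $\hat g$ together with $\ve$.
The curvature tensor of the pair $(\hat g,\ve)$ is analytic in both arguments, also at $\ve=0$.
At $\ve=0$ it is the curvature tensor of the invariant metric $\hat g$ on $(K\ltimes\fn)/H$.

\smallskip
{\it The fibres $K_1/H$.} Write $A=a(I+\alpha)$ and $B=\bar x(I+\beta)$ with traceless $\alpha$ and $\beta$.
Put $\ve=a/\bar x$, $w=(\alpha,\beta)$, and $ds=2\,dt/a$. The pullback of $g/a$ is $\hat g=(I+\alpha,I+\beta)$.
If $\pm|\beta|$ are the eigenvalues of $\beta$, then
$$
\delta=8|\beta|/\ve^2 .
$$
The Ricci flow is an analytic $SO(3)$-equivariant system in $(\ve,w)$, with $\dot\ve$ divisible by $\ve$.
The variables $\alpha$ and $\beta$ range over the irreducible modules of dimensions $5$ and $3$.
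So the set $w=0$ is invariant, and the linearization in $w$ is scalar on each of the two modules.
We read off the scalars by linearizing \eqref{sys} along $\rho=y=1$, with $b_2=b_3=1/4$:
\begin{equation}\label{sink1}
\begin{gathered}
\dot\ve=\ve\bigl(-2+6\ve+O(\ve^2+|w|)\bigr),\\
\dot\alpha=-(4+\ve^2)\alpha+O(|w|^2),\qquad \dot\beta=-(4-6\ve+\ve^2)\beta+O(|w|^2).
\end{gathered}
\end{equation}
Thus $\ve=0$, $w=0$ is a sink. We call it the {\it first sink}.

\smallskip
{\it The fibres $K_2/H$.} Let $x_2<x_3$, and rotate the metric as above. With respect to $\fq_1=\fp_0\oplus\fp_1$, write
$$
A=\begin{pmatrix}x_0&v^{\top}\\ v&x_1(I+\nu)\end{pmatrix},\qquad \tr\nu=0 ,
$$
and put
$$
\ve=\frac{x_2}{x_3},\quad \rho=\frac{x_1}{x_3},\quad y=\frac{x_0}{4x_2},\quad \mu=\frac{v}{\sqrt\Delta},\quad \psi=(\mu,\nu),\quad ds=\frac{2\,dt}{x_2}.
$$
The pullback $\hat g$ of $g/x_2$ equals $4y$, $\rho(I+\nu)$, $1$, $1$ on $\fp_0,\fp_1,\fp_2,\fp_3$, and its only mixed term is $\mu$.
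To keep $\fp_2\perp\fp_3$, we compose the flow with rotations generated by a time-dependent vector $V\in\fp_1$.
The derivation $[V,\cdot]_\ve$ changes the $\fp_2\times\fp_3$-component of $\hat g$ by $(1-\ve)Q([V,\cdot],\cdot)$,
and this is an isomorphism from $\fp_1$ onto the space of all such $H$-invariant components.
So $V$ depends analytically on the variables, and we obtain a system in $(\ve,\rho,y,\psi)$ that is analytic at $\ve=0$, with $\dot\ve$ divisible by $\ve$.

The torus $\mathbb T$ fixes $\ve,\rho,y$ and rotates $\mu$ and $\nu$ with different non-zero weights.
Hence the set $\psi=0$ is invariant, and the linearization in $\psi$ does not mix $\mu$ and $\nu$.
For the same reason, $\dot\ve/\ve$, $\dot\rho$, and $\dot y$ are given up to $O(|\psi|^2)$ by \eqref{sys} with the indices $1$ and $2$ interchanged, that is, with $b_2=4$ and $b_3=1$.

To first order in $\psi$, we have $U'=-\bigl(\frac{2}{x_0x_1}+\frac1\Delta\bigr)v$, and in the rotating frame $v'=(A'U)^\perp+(x_1-x_0)U'$.
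So \eqref{flow11} and \eqref{diff2} give, to first order,
$$
v'=-\Bigl(\frac2{x_0}+\frac2{x_1}+\frac{2x_0}{x_1^2}+\frac{2(x_1+\tau x_0)}{\Delta}\Bigr)v,\qquad
\nu'=-\Bigl(\frac8{x_0}+\frac{4\tau-4}{x_1}+\frac{x_1}{\Delta}\Bigr)\nu .
$$
We multiply by $x_2$ and let $(\ve,\rho,y)\to(0,1,1)$. The two coefficients tend to $-9/2$ and $-4$, while $\frac{d}{ds}\log\sqrt\Delta\to-1$.
Hence the linearization at $(\ve,\rho,y,\psi)=(0,1,1,0)$ contains the equations
\begin{equation}\label{sink2}
\dot\mu=-\tfrac72\mu,\qquad \dot\nu=-4\nu .
\end{equation}
So this point is also a sink. We call it the {\it second sink}.

\begin{proposition}\label{global11}
Every invariant solution on $W_{1,1}$ either converges to a multiple of $g_\pm$ after normalization, or tends to one of the two sinks.
\end{proposition}

\begin{proof}
Consider the metrics $g_n$ of Lemma~\ref{blowup}, rotated as above. We pass to subsequences without mention.
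We have $S(g_n)\to k_0/2>0$, and the first three terms in \eqref{scal11} are bounded above.
Hence $\tau M$, $\tr A/\Delta$, and $\tau x_0/\Delta$ are bounded. There are three cases.

If $x_3$ is bounded, then so is $A$, and Lemmas~\ref{blowup}(3) and~\ref{einstein11} apply.

If $x_2\to\infty$, then $\liminf S_A>0$. Since $S_A\le8/\max_i a_i$, the operator $A$ is bounded.
So $M$ has a positive lower bound, and $\tau$ is bounded.
In the coordinates for $K=K_1$, we get $\ve\to0$, and $\hat g_n$ converges to an inner product $\hat g$.

If $x_2$ is bounded and $x_3\to\infty$, then $\tau$ and $\Delta$ are comparable to $x_3$.
So $\tr A=O(x_3)$, $x_0=O(1)$, and $M=O(1/x_3)$, while $A^{-1}(U,U)=O(1)$ by Lemma~\ref{blowup}(2).
In the coordinates for $K=K_2$, this says that $\hat g_n$ and $\hat g_n^{-1}$ have bounded traces. Again $\ve\to0$ and $\hat g_n\to\hat g$.

In the last two cases, $\hat g$ is an invariant metric on $Y=(K\ltimes\fn)/H$, which is diffeomorphic to $K/H\times\mathbb R^4$.
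The scaling factors $a$ and $x_2$, respectively, stay between positive constants.
So the Ricci operator of $\hat g$ has one positive eigenvalue, of multiplicity $k_0\ge2$, and all its other eigenvalues vanish.
We show that $\hat g$ is the corresponding sink.

Since $Y$ is homogeneous with $\Ric\ge0$, the splitting theorem \cite{CG} makes it a Riemannian product of a compact manifold $Y_0$ and a Euclidean space,
and its isometries respect this product. Homology shows that $\dim Y_0=3$.
Consider the image of $\fk\ltimes\fn$ in the compact Lie algebra $\mathfrak{isom}(Y_0)\oplus\mathfrak{so}(4)$.
The image of the abelian ideal $\fn$ is central in it, and therefore zero, because $\fn=[\fk,\fn]$.
So $\fn$ acts as the algebra of translations of the factor $\mathbb R^4$. In particular, $\hat g|_\fn$ is $\Ad(K)$-invariant, and hence a multiple of $Q$.

The compact group $K$ fixes a point of $\mathbb R^4$. Let $V\in\fn$ translate this point to the projection of the origin of $Y$.
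Then $V$ is fixed by $H$, and $X+[V,X]$ is $\hat g$-orthogonal to $\fn$ for all $X\in\fq$.
For $K_1$, the space $\fn$ has no non-zero $H$-fixed vectors. For $K_2$, we have $V\in\fp_1$; taking $X\in\fp_2$ and using $\fp_2\perp\fp_3$, we get $[V,X]=0$.
So $V=0$ in both cases. Thus $\fq\perp\fn$ and $Y_0=K/H$.

Locally, $K/H$ is $SU(2)$ with a left-invariant metric. Such a metric cannot have exactly one zero principal Ricci curvature \cite{Mi}.
Hence $k_0=3$, and $K/H$ is round. Altogether, $w=0$ for $K_1$, and $\rho=y=1$, $\psi=0$ for $K_2$.
So the solution enters the basin of the corresponding sink.
\end{proof}

\subsection{The curvature near the sinks}

\begin{lemma}\label{second}
If a solution tends to the second sink, then its sectional curvature is mixed for all large $s$, and $\delta\to9/2$.
\end{lemma}

\begin{proof}
By \eqref{sink2}, $\psi=O(e^{-3s})$. So the terms $O(|\psi|^2)$ add only exponentially small errors to the equations in the proof of Lemma~\ref{resonance}.
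As there, $\ve e^{2s}$ has a positive limit, and $\rho-1\sim6s\ve^2$.

Average the sectional curvature of $\hat g$ over the $\mathbb T$-orbit of the plane spanned by $E_2$ and $E_3$.
The result is an analytic $\mathbb T$-invariant function, so it differs from its value at $\psi=0$ by $O(|\psi|^2)=o(\ve^2)$.
That value is $x_2\kappa_1$, and $x_2\kappa_1\sim-6s\ve^2$ as in \eqref{negative}.
Hence there are planes of negative curvature, while the scalar curvature is positive. Finally, $a/x_3\to2/3$, so $\delta\to9/2$.
\end{proof}

\begin{lemma}\label{first}
Let $C>0$ and $\delta_0<1$. In the coordinates for $K_1$, consider the metrics with $\bar x=1$ and $|w|\le C\ve^2$.
\begin{enumerate}
\item If $\delta\le\delta_0$ and $\ve$ is small enough in terms of $C$ and $\delta_0$, then the sectional curvature is positive.
\item There is a plane with sectional curvature $\frac\ve4\bigl(1-\delta+\frac12\delta\ve+O(\ve^2)\bigr)$.
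\end{enumerate}
\end{lemma}

\begin{proof}
First let $\alpha=0$. After a rotation, the metric is diagonal with $x_0=x_1=\ve$, $x_2=1-z$, $x_3=1+z$, where $z=\delta\ve^2/8$.
Then $d_1=h_1^2=1/\ve$. Also $h_2^2$ and $h_3^2$ are $\frac\ve4+O(\ve^3)$, and
\begin{gather*}
\kappa_2=\tfrac\ve4\bigl(1+\delta-\tfrac12\delta\ve+O(\ve^2)\bigr),\qquad \kappa_3=\tfrac\ve4\bigl(1-\delta+\tfrac12\delta\ve+O(\ve^2)\bigr),\\
l_2-l_3=\tfrac14\delta\ve+O(\ve^2).
\end{gather*}
As $\ve\to0$, we have $\kappa_1,m_1\to1$ and $d_2,d_3\to4$, while $m_2$, $m_3$, and the $l_i$ stay bounded.

Let $\delta\le\delta_0$. In Lemma~\ref{curv} take $\zeta=-l_3$, $\theta_1=1/2$, $\theta_2=\ve/4$, $\theta_3=\kappa_3$. Then
$$
\frac4\ve\mathcal B_2=\begin{pmatrix}1&\sqrt2\delta\\ \sqrt2\delta&1+2\delta\end{pmatrix}+O(\ve),\qquad
\frac4\ve\mathcal B_3=\begin{pmatrix}1&0\\0&1-\delta\end{pmatrix}+O(\ve),
$$
and both leading terms are uniformly positive definite. The matrices $\mathcal A$ and $\mathcal B_1$ have upper left entry $1/\ve$, and their other entries are bounded.
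Their lower right blocks tend to $\left(\begin{smallmatrix}4&-5/2\\-5/2&4\end{smallmatrix}\right)$ and $3/2$ respectively.
Let $\Pi$ be the projection onto $\Lambda^2\fq_1$. It follows that for small $\ve$ the modified curvature operator is at least
\begin{equation}\label{lower}
c\,\ve I+\Pi/(2\ve),\qquad c=c(\delta_0)>0 .
\end{equation}

Now let $\alpha$ be arbitrary. Let $\mathcal R(\ve,\alpha,\beta)$ be the curvature operator of $(\hat g,\ve)$, written in the orthonormal frame obtained by applying $\hat g^{-1/2}$ to a fixed $Q$-orthonormal frame.
The curvature operator of $g$ is $\mathcal R/\ve$. By analyticity,
$$
\mathcal R(\ve,\alpha,\beta)-\mathcal R(\ve,0,\beta)=\mathcal R(0,\alpha,0)-\mathcal R(0,0,0)+O\bigl(|\alpha|(\ve+|\beta|)\bigr).
$$
For $\ve=0$ and $\beta=0$, the metric $\hat g$ is the product of a metric on $SO(3)$ and a flat metric. So $\mathcal R(0,\alpha,0)$ is supported on $\Lambda^2\fq_1$.
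Thus $\alpha$ changes the curvature operator of $g$ by a term $O(\ve)$ supported on $\Lambda^2\fq_1$ and a term $O(\ve^2)$.
Both are absorbed by \eqref{lower}, which proves (1).

For (2), keep $\beta$ diagonal, and let $f(\ve,\alpha,\beta)$ be the curvature of $(\hat g,\ve)$ on the plane spanned by $(I+\alpha)^{-1/2}E_1$ and $E_2$.
Then $f(\ve,0,\beta)=\ve\kappa_3$. For $\beta=0$, the projection to $\mathbb{CP}^2$ is a Riemannian submersion with totally geodesic fibres \cite[9.80]{Bes},
and O'Neill's formula gives $f(\ve,\alpha,0)=\frac{\ve^2}4\bigl(1+Q(\alpha E_1,E_1)\bigr)$. Therefore
$$
f(\ve,\alpha,\beta)-f(\ve,0,\beta)=O\bigl(|\alpha|(\ve^2+|\beta|)\bigr)=O(\ve^4).
$$
So this plane has curvature $\kappa_3+O(\ve^3)$ in the metric $g$.
\end{proof}

\medskip
{\it Proof of Theorem~\ref{main11}.}
We go through the cases of Proposition~\ref{global11}. For initial metrics in $\Sigma_\pm$ we have $\delta_\infty=0$ by Lemma~\ref{einstein11}, and Lemma~\ref{einsteincurv} applies.
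The second sink is covered by Lemma~\ref{second}.

Suppose that the solution tends to the first sink. By \eqref{sink1}, either $w\equiv0$ or
\begin{equation}\label{ratio}
\frac d{ds}\log\frac{|w|}{\ve^2}=O(\ve+|w|).
\end{equation}
The right hand side decays exponentially, so $|w|=O(\ve^2)$. Using \eqref{sink1} again, we get
$$
\frac d{ds}\frac{\beta}{\ve^2}=-6\ve\,\frac{\beta}{\ve^2}+O(\ve^2),\qquad \dot\ve=-2\ve+O(\ve^2).
$$
Hence $\delta$ has a finite limit, and $\delta=\delta_\infty(1+3\ve)+O(\ve^2)$.
If $\delta_\infty<1$, the sectional curvature is eventually positive by Lemma~\ref{first}(1).
By Lemma~\ref{first}(2), after scaling there is a plane with curvature
$$
\frac\ve4\Bigl(1-\delta_\infty-\frac52\,\delta_\infty\ve+O(\ve^2)\Bigr).
$$
If $\delta_\infty\ge1$, this is negative for all large $s$, while the scalar curvature is positive. \qed

\section{The Ricci curvature, the remaining spaces, and concluding remarks}

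{\it Proof of Theorem~\ref{ricci}.}
The metrics $g_\pm$ have positive Ricci curvature, so it suffices to consider solutions that tend to a sink.
If $p<q$, then $\rho-1=o(\ve)$ by Lemma~\ref{resonance}.
By \eqref{ric2}, $x_1r_0$ and $x_1r_1$ tend to $2$, while $x_1r_2$ and $x_1r_3$ are asymptotic to $6\ve$.

On $W_{1,1}$, the same asymptotics hold for the diagonal metrics obtained by setting $w=0$ or $\psi=0$.
Restoring $w$ or $\psi$ changes the Ricci operator of $\hat g$ by $O(|w|)=O(\ve^2)$ or $O(|\psi|)=O(e^{-3s})$ respectively.
Both errors are $o(\ve)$. \qed

\medskip
{\it Proof of Theorem~\ref{class}.}
The first class is given by \cite[Theorem~A]{DGZ}, together with the fact that $B^7$ is isotropy irreducible.
On the Wallach spaces, $\mathcal P_\infty$ is contained in the three families of submersion metrics by \cite[Theorem~1]{AN}.
It contains the metrics obtained from the normal one by shrinking the fibres, see the introduction of \cite{AN}.
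For $W_{p,q}$ with $p<q$, the assertions follow from Theorem~\ref{main} and Lemma~\ref{einsteincurv}.

On $W_{1,1}$ and $B^{13}$, some metric in $\mathcal P$ acquires planes of negative curvature \cite[Theorem~B]{GZ}.
This is an open condition, so $\mathcal P\setminus\mathcal P_\infty$ has interior points.

On $W_{1,1}$, consider the open set of metrics with $\ve<\ve_0$ and $|w|<\ve^2/32$ in the coordinates for $K_1$. We take a norm with $|w|\ge|\beta|$.
If $\ve_0$ is small, then along their solutions $\ve$ decreases and $\int_0^\infty(\ve+|w|)\,ds=O(\ve_0)$.
By \eqref{ratio}, $|w|<\ve^2/16$ for all time, so $\delta<1/2$. By Lemma~\ref{first}(1), this open set lies in $\mathcal P_\infty$.

Up to scaling, an invariant metric on $B^{13}=SU(5)/Sp(2)\cdot S^1$ is obtained from the normal one by multiplying the fibres of $B^{13}\to\mathbb{CP}^4$ by some $x>0$.
It is positively curved if and only if $x<2$, see \cite{Pu,GZ}. If the normal metric is induced by $-\frac12\tr XY$, then the vertical and horizontal Ricci curvatures are $8/x+x$ and $10-5x/4$.
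So $dx/dt$ has the sign of $-(9x^2-40x+32)$. This polynomial has the roots $(20\pm4\sqrt7)/9$, which lie on opposite sides of $2$.
Hence $\mathcal P_\infty$ is given by $0<x\le(20-4\sqrt7)/9$. \qed

\begin{remark}
On the Wallach spaces, the analogue of $\rho-1$ decays along generic solutions with the exponent $1$, $2/3$, or $4/7$ in $\ve$, by \cite[Lemma~2]{AN}.
All these exponents are less than the critical value $2$. The exceptional metrics are those for which $\rho-1$ vanishes identically.
On $W_{p,q}$ the exponent equals $2$, and the outcome depends on the coefficient $b_2-b_3$ of the resonant term.
This coefficient vanishes only for the fibres $SO(3)$ of $W_{1,1}$. This explains both the absence of exceptional collapsing solutions for $p<q$ and the special place of $W_{1,1}$ in Theorem~\ref{class}.
\end{remark}

\begin{remark}
Theorems~\ref{main} and~\ref{main11} describe the final behavior of each solution.
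On the Wallach spaces, a solution that has left $\mathcal P$ never returns to it \cite{AN}.
We do not know whether a solution on $W_{p,q}$ can leave $\mathcal P$ and enter it again before its final behavior sets in.
\end{remark}

\end{document}
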